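\documentclass[12pt,a4paper]{amsart}
\usepackage[marginratio=1:1]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{{\mathfrak C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ques}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title{Type spaces of finitely homogeneous NIP structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a countable NIP structure which is homogeneous in a finite relational language. We prove that $\aut(M)$ has only finitely many orbits on each type space $S_n(M)$, confirming a conjecture of Simon. The main step is to show that any expansion of $M$ by finitely many externally definable sets becomes homogeneous after adding finitely many further such sets. In particular, Krupi\'nski's conjecture that type spaces over countable saturated NIP models are small Polish structures holds for $M$ in a strong form. We also show that in general this conjecture is false, even in its local version: there is an $\omega$-categorical, weakly o-minimal structure with continuum many pairwise non-conjugate cuts.
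\end{abstract}

\maketitle

\section{Introduction}

Counting types up to automorphisms was proposed by Shelah \cite{Sh2} as the NIP counterpart of counting types in stable theories. He proved that over a sufficiently large saturated model of an NIP theory there are few types up to conjugacy, and that this characterizes NIP. His bounds give no information about countable models. In this paper, we study the countable case, about which two conjectures have been made.

Recall from \cite{Kr1} that a {\em Polish structure} is an action of a Polish group on a set $X$ with closed point stabilizers, and that it is {\em small} if there are countably many orbits on each power $X^k$. An action is {\em oligomorphic} if there are finitely many orbits on each power. A countable relational structure is {\em homogeneous} if every isomorphism between finite substructures extends to an automorphism, and {\em finitely homogeneous} if moreover its language is finite. A subset of $M^k$ is {\em externally definable} if it is the trace on $M^k$ of a set definable in an elementary extension of $M$.

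The first conjecture is due to Krupi\'nski \cite[Conjecture 6.4]{Kr2}, who wanted to apply the theory of small Polish structures to topological-dynamic invariants. It says that if $M$ is the countable saturated model of a small NIP theory in a countable language, then (i) $(\aut(M),S(M))$ is small, and (ii) $(\aut(M),S_\Delta(M))$ is small for each finite set of formulas $\Delta$.

The second one is the first of the four statements which Simon proposed in \cite[Conjecture 8.1]{Si4} as goals for the classification of finitely homogeneous NIP structures. It says that the automorphism group of such a structure $M$ acts oligomorphically on $S_1(M)$. For stable $M$, this follows from definability of types. In the unstable case, the structure theory of \cite{Si4} and \cite{OnSi} requires a rank assumption which excludes trees.

We settle both problems. {\em If $M$ is finitely homogeneous and NIP, then $\aut(M)$ has finitely many orbits on $S_n(M)$ for every $n$} (Theorem \ref{theorem: finitely many orbits}). This proves Simon's statement, with no assumption on rank or distality. It is deduced from a structural result: {\em every expansion of such an $M$ by finitely many externally definable sets has a further expansion of the same kind which is homogeneous} (Theorem \ref{theorem: homogeneous expansions} and Corollary \ref{corollary: Shelah expansion}). On the other hand, {\em both parts of Krupi\'nski's conjecture fail for an $\omega$-categorical, weakly o-minimal structure} (Theorem \ref{theorem: counterexample}). So finite homogeneity cannot be weakened to $\omega$-categoricity. We do not consider the other three parts of Simon's conjecture.

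Let us describe the difficulty. By Shelah's theorem \cite{Sh1}, in an NIP structure a projection of an externally definable set is externally definable. The honest definitions of Chernikov and Simon \cite{ChSi1,ChSi2} provide the parameters which define the projection. However, these new parameters define new sets, which need honest definitions of their own, and so on. Our counterexample shows that this process need not stop. To stop it in the finitely homogeneous case, we show that the parameters can be chosen so that all their subtuples of length at most $j$ realize types from one finite list. This is done by induction on $j$, and the process closes up when $j$ reaches the arity of the language.

In Section \ref{section: preliminaries}, we fix notation and state the three results on NIP theories which we use. In Section \ref{section: product}, we introduce a product of types compatible with passing to subtuples, and we show that a power of a type can be separated from its conjugates by instances of a single formula. Section \ref{section: systems} contains the induction just described, and Proposition \ref{proposition: key} is the heart of the paper. In Section \ref{section: main}, we deduce the positive results. Section \ref{section: counterexample}, which can be read independently, contains the counterexample and a question.

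\section{Preliminaries}\label{section: preliminaries}

For background on NIP theories, see \cite{Si2}. Until the end of Section \ref{section: main}, $M$ is a countably infinite NIP structure which is homogeneous in a finite relational language, and $r\geq 2$ is a bound on the arities of the symbols. We put $G:=\aut(M)$, and $G_A$ is the pointwise stabilizer of $A$. By $\C\succ M$ we denote a monster model. The letters $A,B,C,F$ stand for finite subsets of $M$. Tuples are finite unless stated otherwise, and juxtaposition denotes concatenation or union.

The theory of $M$ is $\omega$-categorical and eliminates quantifiers. So tuples from $M$ with the same type over $A$ are conjugate under $G_A$. Moreover, the type of a tuple over any set is determined by the types of its subtuples of length at most $r$. A {\em literal} is an atomic or negated atomic formula.

Unless another base is specified, a {\em type} is a complete type $p$ over $M$ in finitely many variables. Their number $|p|$ is the {\em length} of $p$, and we allow the empty type, of length $0$. If $p=\tp(b_1,\dots,b_n/M)$, then a {\em face} of $p$ is a type $\tp(b_{i_1},\dots,b_{i_k}/M)$, where $i_1,\dots,i_k$ are distinct indices in any order. We write $p=_A q$ if $p$ and $q$ have the same restriction to $A$. For a tuple $e$ from $M$, we put
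$$e\cat q:=\tp(eb/M),\quad\mbox{where } b\models q.$$
The group $G$ acts on types, and $\sigma(e\cat q)=(\sigma e)\cat(\sigma q)$. Note that $q=_{Ae}q'$ implies $e\cat q=_A e\cat q'$.

The next three facts hold in every NIP theory. The first part of the first one is \cite[Theorem 1.1]{ChKa}, and its second part is standard (see \cite[Chapter 5]{Si2}).

\begin{fct}\label{fact: forking}
A formula forks over $M$ if and only if it divides over $M$. A global type which does not fork over $M$ is $M$-invariant.
\end{fct}

The second one is the uniformity of honest definitions \cite[Theorem 11]{ChSi2}.

\begin{fct}\label{fact: honest}
For every formula $\chi(x,v)$ there is a formula $\theta(x,z)$ such that for every $b$ from $\C$ and every finite $U\subseteq\chi(M,b)$ there is $d$ from $M$ with $U\subseteq\theta(M,d)\subseteq\chi(M,b)$.
\end{fct}

The third one is Simon's finite-co-finite theorem \cite[Theorem 1.2]{Si1}.

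\begin{fct}\label{fact: finite-cofinite}
Let $I_1I_2I_3$ be an indiscernible sequence, with $I_1$ and $I_3$ infinite, and suppose that $I_1I_3$ is indiscernible over $a$. Then for every formula $\varphi(x,y)$, the set of terms $b$ of $I_2$ satisfying $\varphi(a,b)$ is finite or cofinite.
\end{fct}

\begin{dfn}
Pairs of tuples $(u_{i,0},u_{i,1})$, $1\leq i\leq k$, are {\em switchable over $B$} if $\tp(u_{1,\varepsilon_1}\dots u_{k,\varepsilon_k}/B)$ does not depend on $\varepsilon\in\{0,1\}^k$.
\end{dfn}

The following is a finite form of Shelah's argument on mutually indiscernible sequences.

\begin{lem}\label{lemma: switchable}
i) For every formula $\varphi(y,v,z)$ there is $k$ with the following property. There are no $k$ pairs $(u_{i,0},u_{i,1})$ switchable over a set $B$, tuples $b_i$ from $B$, and a tuple $c$ such that $\varphi(u_{i,0},b_i,c)\wedge\neg\varphi(u_{i,1},b_i,c)$ holds for all $i$.\\
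ii) For all $m,s$ there is $l\geq 1$ such that whenever $l$ pairs $(u_{i,0},u_{i,1})$ of $m$-tuples are switchable over $B$ and $|c|\leq s$, we have $u_{i,0}\equiv_{Bc}u_{i,1}$ for some $i$.
\end{lem}

\begin{proof}
i) Given such data and $\varepsilon\in\{0,1\}^k$, take an automorphism over $B$ sending each $u_{i,\varepsilon_i}$ to $u_{i,0}$, and let $c_\varepsilon$ be the image of $c$. Then $\varphi(u_{i,0},b_i,c_\varepsilon)$ holds if and only if $\varepsilon_i=0$. So the $k$ tuples $u_{i,0}b_i$ are shattered, and NIP bounds $k$.\\[1mm]
ii) If $u_{i,0}\not\equiv_{Bc}u_{i,1}$, this is witnessed by a literal $\varphi(y,v,z)$ with $|y|=m$, $|v|\leq r$ and $|z|\leq s$. There are finitely many such literals, and a subfamily of a switchable family is switchable. So we finish by (i) and the pigeonhole principle.
\end{proof}

\section{A product of types}\label{section: product}

To multiply types using coheirs, one has to choose a coheir of each type. We need these choices to be compatible with taking faces. This is achieved using the non-forking heirs of Chernikov and Kaplan \cite{ChKa}, whose construction we recall in the proof.

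\begin{prop}\label{proposition: product}
There is an operation assigning to types $p(y)$ and $q(z)$ a type $(p*q)(y,z)$ extending $p(y)\cup q(z)$, with the following properties.\\
i) If $p'$ is a face of $p$ and $q'$ is a face of $q$, then $p'*q'$ is the corresponding face of $p*q$.\\
ii) For every type $p$, finite set of types $Q$, and finite $A\subseteq M$, there is $e\in M^{|p|}$ such that $e\cat q=_A p*q$ for all $q\in Q$.
\end{prop}

\begin{proof}
Let $c$ be a small infinite tuple such that every type is realized by a subtuple of $c$. Let $\Psi(v)$ be the set of all formulas $\psi(v,a)$, where $\psi(v,x)$ is over $M$, $a$ is from $\C$, and $\psi(c,e)$ holds for all $e$ from $M$. This set contains $\tp(c/M)$ and is closed under conjunctions. For $\psi$ as above, any finitely many instances $\psi(v,e)$ with $e$ from $M$ are jointly consistent. By elementarity, the same holds for instances over $\C$. So no formula in $\Psi$ divides over $M$. By Fact \ref{fact: forking}, $\Psi$ extends to a global $M$-invariant type $\mathfrak p$.

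Given $p$ and $q$, take $a\models p$, then $c'\models\mathfrak p|_{Ma}$, and a subtuple $b$ of $c'$ realizing $q$. Put $p*q:=\tp(ab/M)$. Since $\mathfrak p\supseteq\Psi$, the type $\tp(a/Mc')$ is finitely satisfiable in $M$. Hence, $p*q$ does not depend on the choice of $b$. By the invariance of $\mathfrak p$, it does not depend on $a$ and $c'$ either. This gives (i). Item (ii) follows from the finite satisfiability of $\tp(a/Mc')$, because types over $A$ are isolated.
\end{proof}

We fix such an operation. It need not be associative, and longer products are always bracketed to the right. The empty type is neutral. So, by (i), deleting some factors from a product $p_1*\dots*p_k$ yields the corresponding face of this product. In particular, the power $q^{(t)}:=q*\dots*q$ with $t$ factors is the type of a finite $M$-indiscernible sequence of realizations of $q$.

The next lemma is a substitute for the strong honest definitions which exist in distal theories \cite{ChSi2}. It is related to the decomposition of types in \cite{Si3}.

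\begin{lem}\label{lemma: tubes}
For every $n\geq 1$ there are $t\geq 1$ and a formula $\nu(y_1,\dots,y_t,z)$, with $|y_i|=n$, such that for every $q\in S_n(M)$ and finite $A\subseteq M$ there is $d$ from $M$ satisfying:
\begin{enumerate}
\item $\nu(\bar y,d)\in q^{(t)}$,
\item if $\sigma\in G$ and $\nu(\bar y,d)\in\sigma(q^{(t)})$, then $\sigma q=_A q$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Phi$ be the finite set of literals $\varphi(x,y)$ with $|x|=r$ and $|y|=n$. There is $t$ such that for each $\varphi\in\Phi$ the following holds.
\begin{quote}
$(\diamond)$ If $I_1,I_2,I_3$ are sequences of length $t$, $I_1I_2I_3$ is indiscernible, $I_1I_3$ is indiscernible over $a$, and all terms of $I_1I_3$ satisfy $\varphi(a,y)$, then so does some term of $I_2$.
\end{quote}
Indeed, otherwise compactness gives a counterexample in which $I_1,I_2,I_3$ are indexed by $\Q$. Moving a proper infinite final segment of $I_1$ into $I_2$, we contradict Fact \ref{fact: finite-cofinite}.

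Let $\bar u,\bar y,\bar v$ be variables for sequences of $n$-tuples of length $t$. Let $\chi_\varphi(x,\bar u\bar v)$ say that $\bigvee_i\varphi(x,y_i)$ holds for every $\bar y$ for which $\bar u\bar y\bar v$ is indiscernible. This is a formula, by $\omega$-categoricity. Take $\theta_\varphi(x,z_\varphi)$ for $\chi_\varphi$ as in Fact \ref{fact: honest}, and put
$$\nu(\bar y,z):=\bigwedge_{\varphi\in\Phi}\forall x\Big(\theta_\varphi(x,z_\varphi)\rightarrow\bigvee_{i\leq t}\varphi(x,y_i)\Big),\quad z=(z_\varphi)_{\varphi\in\Phi}.$$

Fix $q$ and $A$, where we can assume that $A\neq\emptyset$. Let $U_\varphi:=\{a\in A^r:\varphi(a,y)\in q\}$, and take $I_3\models q^{(t)}$ in $\C$. Applying Proposition \ref{proposition: product}(ii) $t$ times, each time adding the tuples already chosen to the base, we find $I_1$ in $M$ with $I_1\cat q^{(2t)}=_A q^{(3t)}$. Then $I_1I_3$ is indiscernible over $A$, so $U_\varphi\subseteq\chi_\varphi(M,I_1I_3)$ by $(\diamond)$. Choose $d=(d_\varphi)_\varphi$ in $M$ with
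$$U_\varphi\subseteq\theta_\varphi(M,d_\varphi)\subseteq\chi_\varphi(M,I_1I_3).$$

In the same way as before, find $I_2$ in $M$ with $I_2\cat q^{(t)}=_{I_1d}q^{(2t)}$. Then $I_1I_2I_3$ realizes $q^{(3t)}|_\emptyset$, so it is indiscernible. By the second inclusion above, $M\models\nu(I_2,d)$. Since $I_2$ realizes $q^{(t)}|_d$, we get (1).

Suppose $\nu(\bar y,d)\in\sigma(q^{(t)})$, and let $a\in U_\varphi$. By the first inclusion, $\varphi(a,y_i)\in\sigma(q^{(t)})$ for some $i$, so $\varphi(a,y)\in\sigma q$. This gives (2) by quantifier elimination.
\end{proof}

\section{Closed systems of types}\label{section: systems}

\begin{dfn}
A {\em $j$-system} is a finite, non-empty set $\Sigma$ of types of length at most $j$ which is closed under faces and contains $p*q$ whenever $p,q\in\Sigma$ and $|p|+|q|\leq j$. For such a $\Sigma$, we use the following terminology.\\
i) A type $p$ is {\em $\Sigma$-standard over $A$} if for every face $p'$ of $p$ of length at most $j$ there is $q\in\Sigma$ with $p'=_A q$. It is {\em $\Sigma$-standard} if all these faces belong to $\Sigma$.\\
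ii) A tuple $e$ from $M$ is {\em $\Sigma$-good over $A$} if $e\cat q$ is $\Sigma$-standard over $A$ for all $q\in\Sigma$.\\
iii) An automorphism $\sigma\in G$ {\em preserves $\Sigma$ on $A$} if $\sigma q=_A q$ for all $q\in\Sigma$. A set $F$ {\em controls $\Sigma$ on $A$} if every $\sigma\in G_F$ preserves $\Sigma$ on $A$.\\
iv) $\Sigma$ is {\em $K$-closed} if there is a finite $A_0\subseteq M$ such that for every finite $A\subseteq M$ there is a tuple $e$ of length at most $K$ which is $\Sigma$-good over $A$ and such that $A_0e$ controls $\Sigma$ on $A$.
\end{dfn}

The properties in (i)--(iii) are inherited by subsets of $A$. Since $\Sigma$ is finite, a type is $\Sigma$-standard if and only if it is so over every finite set. The tuples $e$ in (iv) play the role of parameters of honest definitions of the types in $\Sigma$. Their goodness means that, in the limit, they create no new types of length at most $j$.

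\begin{rem}\label{remark: concatenation}
Let $\Sigma$ be a $j$-system.\\
i) A product of $\Sigma$-standard types is $\Sigma$-standard.\\
ii) If $e$ is $\Sigma$-good over $A$ and $f$ is $\Sigma$-good over $Ae$, then $ef$ is $\Sigma$-good over $A$.
\end{rem}

\begin{proof}
Item (i) follows from Proposition \ref{proposition: product}(i). For (ii), let $q\in\Sigma$. Up to the order of variables, a face of $(ef)\cat q$ of length at most $j$ has the form $(e_1f_1)\cat q_1$, with subtuples $e_1,f_1$ and $q_1\in\Sigma$. There is $q_2\in\Sigma$ with $f_1\cat q_1=_{Ae}q_2$. So the face agrees on $A$ with $e_1\cat q_2$, and hence with a member of $\Sigma$.
\end{proof}

Let $\Sigma$ be a $j$-system with $j\geq1$. Its members of length less than $j$ form a $(j-1)$-system, denoted by $\Sigma^-$. We will work with objects which are only approximately standard in length $j$, but much more accurately so in smaller lengths. Namely, we say that a type is {\em $A$-admissible} if it is $\Sigma$-standard over $A$ and $\Sigma^-$-standard. A tuple from $M$ is {\em $(A,C)$-good} if it is $\Sigma$-good over $A$ and $\Sigma^-$-good over $C$.

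\begin{lem}\label{lemma: appending}
Suppose $e$ is $(A,C)$-good and $\beta$ is $A$-admissible. Then for every type $\rho$ and finite $F\subseteq M$ there is $h\in M^{|\beta|}$ such that $h\cat\rho=_F\beta*\rho$ and $eh$ is $(A,C)$-good.
\end{lem}

\begin{proof}
By Proposition \ref{proposition: product}(ii), choose $h$ so that $h\cat q=_{ACFe}\beta*q$ for all $q\in\Sigma\cup\{\rho\}$. Let $q\in\Sigma$, and let $\pi$ be a face of $(eh)\cat q$ of length at most $j$. Up to the order of variables, $\pi=(e_1h_1)\cat q_1$ with $q_1\in\Sigma$. Let $\beta_1$ be the face of $\beta$ corresponding to $h_1$.

If $|h_1|=j$, then $\pi=_A\beta_1$, and $\beta_1$ agrees on $A$ with a member of $\Sigma$. If $|h_1|<j$, then $\beta_1\in\Sigma^-$. So $q_2:=\beta_1*q_1\in\Sigma$, and $\pi=_{AC}e_1\cat q_2$ by Proposition \ref{proposition: product}(i). As $e$ is $(A,C)$-good, the last type agrees on $A$ with a member of $\Sigma$, and, if $|\pi|<j$, it agrees on $C$ with a member of $\Sigma^-$.
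\end{proof}

\begin{prop}\label{proposition: key}
Let $\Sigma$ be a $j$-system, where $j\geq1$. Assume that $K\in\omega$ and a finite $A_0\subseteq M$ satisfy:
\begin{quote}
$(\dagger)$ for every finite $A\subseteq M$ there is a tuple $f$ of length at most $K$ which is $\Sigma$-good over $A$ and such that $A_0f$ controls $\Sigma^-$ on $A$.
\end{quote}
Then $\Sigma$ is $K'$-closed for some $K'$ bounded in terms of $M$, $j$, $|\Sigma|$ and $K$.
\end{prop}

The idea is as follows. If $\Sigma$ is not closed, then we can fix a good tuple while moving a type of $\Sigma$ out of a prescribed neighborhood. Composing such moves at many scales, we build a large switchable family of pairs which are all separated by one instance of $\nu$, and this contradicts NIP.

\begin{proof}
We can assume that $\Sigma$ has a non-empty member. Let $q_0$ be the product of all members of $\Sigma$ in some order. Take $t$ and $\nu$ from Lemma \ref{lemma: tubes} for $n=|q_0|$. Put $q:=q_0^{(t)}$ and $m:=|q|$. By Remark \ref{remark: concatenation}(i), $q$ is $\Sigma$-standard.

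Call a tuple $d$ from $M$ a {\em tube for $A$} if $\nu(\bar y,d)\in q$ and every $\sigma\in G$ with $\nu(\bar y,d)\in\sigma q$ preserves $\Sigma$ on $A$. By Lemma \ref{lemma: tubes}, every finite set has a tube. We say that $d$ {\em separates} a pair $(u_0,u_1)$ if $\nu(u_0,d)\wedge\neg\nu(u_1,d)$ holds. When a set of tubes is used as a set of parameters, we mean the set of their coordinates.

By Lemma \ref{lemma: switchable}(i), there is $k_*$ such that no $k_*$ pairs switchable over $\emptyset$ are separated by the same $d$. Let $l(s)$ be the number given by Lemma \ref{lemma: switchable}(ii) for $m$ and $s$. Define
$$\lambda(0,s):=0,\qquad\lambda(k+1,s):=l(s)\cdot\big(\lambda(k,s+m)+2m\big).$$
Put $\lambda_*:=\lambda(k_*,0)$ and $K':=K+\lambda_*$. As $|q_0|\leq j|\Sigma|$, this number is bounded as required.

Suppose for a contradiction that $\Sigma$ is not $K'$-closed. Then for every finite $A$ there is a finite $A^\sharp\supseteq A$ such that
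\begin{equation}\label{eq: failure}
\begin{array}{c}
\mbox{if } |e|\leq K' \mbox{ and } e \mbox{ is } \Sigma\mbox{-good over } A^\sharp,\\
\mbox{then } Ae \mbox{ does not control } \Sigma \mbox{ on } A^\sharp.
\end{array}
\end{equation}

\medskip
\noindent{\bf Claim 1:} Suppose $A\supseteq A_0$, and $e$ is $(A^\sharp,C)$-good with $|e|\leq\lambda_*$. Then there is $\sigma\in G_{Ae}$ such that:
\begin{enumerate}
\item[(a)] $\neg\nu(\bar y,d)\in\sigma q$ for every tube $d$ for $A^\sharp$,
\item[(b)] $\sigma$ preserves $\Sigma^-$ on $C$,
\item[(c)] $e$ is $(A^\sharp,\sigma^{-1}C)$-good.
\end{enumerate}

\noindent{\em Proof of Claim 1.} Apply $(\dagger)$ to the set $A^\sharp Ce$, obtaining $f$. By Remark \ref{remark: concatenation}(ii), $ef$ is $\Sigma$-good over $A^\sharp$. By (\ref{eq: failure}), some $\sigma\in G_{Aef}$ does not preserve $\Sigma$ on $A^\sharp$, which gives (a). Since $\sigma$ fixes $A_0f$, it preserves $\Sigma^-$ on $Ce$, which gives (b).

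For (c), let $q_1\in\Sigma^-$, and let $\pi$ be a face of $e\cat q_1$ of length less than $j$. Choose $q_2\in\Sigma^-$ with $\pi=_C q_2$. We have $\sigma(e\cat q_1)=e\cat(\sigma q_1)=_C e\cat q_1$. Therefore,
$$\sigma\pi=_C\pi=_C q_2=_C\sigma q_2,$$
and so $\pi=_{\sigma^{-1}C}q_2$. This proves Claim 1.

\medskip
\noindent{\bf Claim 2:} Suppose $\lambda(k,s)\leq\lambda_*$ and $A\supseteq A_0$. Then there are an $A$-admissible type $\beta$ of length $\lambda(k,s)$ and a finite set $D$ of tubes for $A$ with the following property. For all tuples $g,c$ from $M$ with $g\models\beta|_D$ and $|c|\leq s$, there are $d\in D$ and $k$ pairs of subtuples of $g$ of length $m$ which are switchable over $c$ and are all separated by $d$.

\medskip
\noindent{\em Proof of Claim 2.} We use induction on $k$, for all $s$ and $A$ simultaneously. For $k=0$, take the empty type and any single tube for $A$.

Assume the claim for $k$, and suppose $\lambda(k+1,s)\leq\lambda_*$. Put $l:=l(s)$ and $B_1:=A$. For $i=1,\dots,l$ in turn, let $\beta_i$ and $D_i$ be given by the induction hypothesis for $k$, $s+m$ and $B_i^\sharp$, and put $B_{i+1}:=B_i^\sharp D_i$. Let $\rho_0$ be the empty type, and
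$$\rho_i:=\beta_i*q*q*\rho_{i-1}\quad(1\leq i\leq l).$$
Thus, $|\rho_l|=\lambda(k+1,s)$. The set $D:=D_1\cup\dots\cup D_l$ consists of tubes for $A$.

Fix a finite $C\subseteq M$. We construct tuples $e_i$ from $M$ and automorphisms $w_i\in G$ by downward induction on $i=l+1,l,\dots,1$. We start from the empty tuple $e_{l+1}$ and $w_{l+1}:=\id$, and we maintain the following conditions:
\begin{enumerate}
\item[(I1)] $e_i\cat\rho_{i-1}=_\emptyset\rho_l$,
\item[(I2)] $e_i$ is $(B_i,w_i^{-1}C)$-good,
\item[(I3)] $w_i\in G_{B_i}$, and $w_i$ preserves $\Sigma^-$ on $C$.
\end{enumerate}
For $i\leq l$, the tuple $e_i$ will have the form $e_{i+1}h_iu_{i,0}u_{i,1}$, and moreover:
\begin{enumerate}
\item[(I4)] $w_i$ agrees with $w_{i+1}$ on $e_{i+1}$,
\item[(I5)] $w_ih_i\models\beta_i|_{D_i}$, and every $d\in D_i$ separates $(w_iu_{i,0},w_iu_{i,1})$.
\end{enumerate}

Suppose $e_{i+1}$ and $w_{i+1}$ are given, and let $C':=w_{i+1}^{-1}C$. As $B_i^\sharp\subseteq B_{i+1}$, the tuple $e_{i+1}$ is $(B_i^\sharp,C')$-good. Both $\beta_i$ and $q$ are $B_i^\sharp$-admissible. So two applications of Lemma \ref{lemma: appending} yield $h_i$ and $u_{i,0}$ such that $e':=e_{i+1}h_iu_{i,0}$ is $(B_i^\sharp,C')$-good and
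$$h_i\cat(q*q*\rho_{i-1})=_{D_ie_{i+1}}\rho_i,\qquad u_{i,0}\cat(q*\rho_{i-1})=_{D_ie_{i+1}h_i}q*q*\rho_{i-1}.$$
Apply Claim 1 to $B_i$, $e'$ and $C'$, obtaining $\sigma\in G_{B_ie'}$. By (c) and Lemma \ref{lemma: appending}, there is $u_{i,1}$ such that $e_i:=e'u_{i,1}$ is $(B_i^\sharp,\sigma^{-1}C')$-good and
$$u_{i,1}\cat\rho_{i-1}=_{(\sigma^{-1}D_i)e'}q*\rho_{i-1}.$$
Put $w_i:=w_{i+1}\sigma$.

The three displayed equalities give $e_i\cat\rho_{i-1}=_\emptyset e_{i+1}\cat\rho_i$, so (I1) holds. (I2) holds, because $w_i^{-1}C=\sigma^{-1}C'$. For $q'\in\Sigma^-$ we have $\sigma q'=_{C'}q'$ by (b), so $w_iq'=_C w_{i+1}q'=_C q'$. Since both $\sigma$ and $w_{i+1}$ fix $B_i$, we get (I3). (I4) holds, as $\sigma$ fixes $e'$. Finally, $\sigma h_i=h_i$ realizes $\beta_i|_{D_i}$, $\sigma u_{i,0}=u_{i,0}$ realizes $q|_{D_i}$, and $\sigma u_{i,1}$ realizes $(\sigma q)|_{D_i}$. So (I5) follows from (a) and the fact that $w_{i+1}$ fixes $D_i$. This completes the construction.

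Let $g_C:=w_1e_1$. By (I4), it is the concatenation of the blocks $w_i(h_iu_{i,0}u_{i,1})$ for $i=l,\dots,1$. Denote the corresponding blocks of variables by $x_iy_{i,0}y_{i,1}$. The type $\tp(g_C/M)$ has the following properties.
\begin{enumerate}
\item[(P1)] Its restriction to $\emptyset$ is that of $\rho_l$.
\item[(P2)] For each $i$, it contains $\beta_i(x_i)|_{D_i}$ and says that every $d\in D_i$ separates $(y_{i,0},y_{i,1})$.
\item[(P3)] It is $\Sigma$-standard over $A$.
\item[(P4)] It is $\Sigma^-$-standard over $C$.
\end{enumerate}
Here, (P1) follows from (I1), (P2) from (I5), and (P3) from (I2) together with $w_1\in G_A$. To see (P4), note that by (I2) a face of $\tp(e_1/M)$ of length less than $j$ agrees on $w_1^{-1}C$ with some $q'\in\Sigma^-$. Its image under $w_1$ agrees on $C$ with $w_1q'$, and so with $q'$ by (I3).

Now, let $C$ run through an increasing sequence of finite sets with union $M$, and let $\beta$ be a cluster point of the types $\tp(g_C/M)$. Each of (P1)--(P4) is a clopen condition. So $\beta$ satisfies (P1) and (P2), and it is $A$-admissible.

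We check that $\beta$ and $D$ are as required. Let $g\models\beta|_D$ and $|c|\leq s$. Changing notation, denote the blocks of $g$ by $h_iu_{i,0}u_{i,1}$. If we delete from $\rho_l$ one of the two factors $q$ in each block, we get $\beta_l*q*\dots*\beta_1*q$, whichever factors are deleted. So, by (P1), the $l$ pairs $(u_{i,0},u_{i,1})$ are switchable over $h_1\dots h_l$. By the choice of $l$, there is $i$ with
\begin{equation}\label{eq: invisible}
u_{i,0}\equiv_{h_ic}u_{i,1}.
\end{equation}
By (P2), $h_i\models\beta_i|_{D_i}$. Since $|cu_{i,0}|\leq s+m$, there are $d\in D_i$ and $k$ pairs of subtuples of $h_i$ which are switchable over $cu_{i,0}$ and separated by $d$. By (\ref{eq: invisible}), these pairs together with $(u_{i,0},u_{i,1})$ are switchable over $c$. By (P2), $d$ separates the new pair as well. This proves Claim 2.

\medskip
Claim 2 for $k=k_*$ and $s=0$ contradicts the choice of $k_*$.
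\end{proof}

\begin{thm}\label{theorem: closed systems}
For all $n$ and $j$ there is $K$ such that every $p\in S_n(M)$ is $\Sigma$-standard for some $K$-closed $j$-system $\Sigma$ with $|\Sigma|\leq K$.
\end{thm}

\begin{proof}
We use induction on $j$. For $j=0$, let $\Sigma$ consist of the empty type. Suppose $j\geq 1$, and $p$ is $\Sigma'$-standard for a $(j-1)$-system $\Sigma'$ which is $K$-closed, as witnessed by $A_0$. Write $M$ as an increasing union of finite sets $C_i$. Choose $f_i$ of length at most $K$ which is $\Sigma'$-good over $C_i$ and such that $A_0f_i$ controls $\Sigma'$ on $C_i$. Passing to a subsequence, we can assume that all $f_i$ have the same length. Fix a non-principal ultrafilter $\mathcal U$ on $\omega$, and for any type $q$ put
$$q^+:=\lim_{i\to\mathcal U}f_i\cat q.$$

The types $p$, $q^+$ and $q*q'$, for $q,q'\in\Sigma'$, are all $\Sigma'$-standard. Let $\Sigma$ be the set of all their faces of length at most $j$. The members of $\Sigma$ of length less than $j$ are then exactly the members of $\Sigma'$. If $q,q'\in\Sigma$ are non-empty and $|q|+|q'|\leq j$, then $q,q'\in\Sigma'$, so $q*q'\in\Sigma$. Hence, $\Sigma$ is a $j$-system with $\Sigma^-=\Sigma'$, and $p$ is $\Sigma$-standard. The size of $\Sigma$ is bounded in terms of $n$, $j$, $K$ and $|\Sigma'|$.

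Let $q\in\Sigma$. A face of $q^+$ of length at most $j$ is either a face of $q$, or a face of $q_1^+$ for some face $q_1\in\Sigma'$ of $q$. So $q^+$ is $\Sigma$-standard. Since $\Sigma$ is finite, it follows that for each finite $A$, the tuple $f_i$ is $\Sigma$-good over $A$ for $\mathcal U$-almost all $i$. Thus, $(\dagger)$ holds, and we finish by Proposition \ref{proposition: key}.
\end{proof}

\section{Homogeneous expansions and orbits on types}\label{section: main}

For a type $p(y)$, let $M_p$ be the expansion of $M$ by the predicates
$$\{a\in M^r:\varphi(a,y)\in p\},$$
where $\varphi(x,y)$ ranges over atomic formulas with $|x|=r$. These are finitely many externally definable sets. Let $|p|=|p'|$. For non-empty tuples $a,a'$ from $M$, the assignment $a\mapsto a'$ is a partial isomorphism from $M_p$ to $M_{p'}$ if and only if $a\cat p=_\emptyset a'\cat p'$. The isomorphisms from $M_p$ onto $M_{p'}$ are exactly the $\sigma\in G$ with $\sigma p=p'$.

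We say that $p$ is {\em homogeneous over} a tuple $a_0$ from $M$ if the structure $M_{a_0\cat p}$ is homogeneous. This is clearly preserved when coordinates are added to $a_0$.

\begin{thm}\label{theorem: homogeneous expansions}
For every $n$ there is $n'$ such that every $p\in S_n(M)$ is a face of a type of length at most $n'$ which is homogeneous over some tuple from $M$.
\end{thm}

\begin{proof}
Take $\Sigma$ from Theorem \ref{theorem: closed systems} for $j=r$. Let $A_0$ witness that it is closed, and let $a_0$ enumerate $A_0$. Let $p'$ be the product of $p$ and all members of $\Sigma$. Its length is bounded in terms of $n$, it is $\Sigma$-standard, and $p$ and all members of $\Sigma$ are its faces. We will show that $p'$ is homogeneous over $a_0$. By back-and-forth, it is enough to show that whenever $a\cat p'=_{A_0}a'\cat p'$ and $c\in M$, there is $c'\in M$ with $(ac)\cat p'=_{A_0}(a'c')\cat p'$.

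Put $A:=A_0aa'c$. Choose $e$ which is $\Sigma$-good over $A$ and such that $A_0e$ controls $\Sigma$ on $A$. Every subtuple $e_1$ of $e$ of length at most $r$ realizes $q|_A$ for some $q\in\Sigma$. Since $q$ is a face of $p'$, we have $a\cat q=_{A_0}a'\cat q$, and so $ae_1\equiv_{A_0}a'e_1$. As the arities are at most $r$, we conclude that $a\equiv_{A_0e}a'$.

Take $\sigma\in G_{A_0e}$ with $\sigma a'=a$, and put $c':=\sigma^{-1}c$. Then $\sigma$ preserves $\Sigma$ on $A$. All faces of $p'$ of length at most $r$ lie in $\Sigma$, so $\sigma p'=_A p'$. Therefore,
$$(a'c')\cat p'=_{A_0}(ac)\cat(\sigma p')=_{A_0}(ac)\cat p',$$
as required.
\end{proof}

\begin{cor}\label{corollary: Shelah expansion}
Every expansion of $M$ by finitely many externally definable sets has an expansion by finitely many further externally definable sets which is homogeneous. In particular, it is $\omega$-categorical.
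\end{cor}

\begin{proof}
Let the given sets be defined over a tuple $b$ from $\C$. By Theorem \ref{theorem: homogeneous expansions}, $\tp(b/M)$ is a face of a type $p'$ which is homogeneous over some $a_0$. By quantifier elimination in $\Th(M)$, the given sets are quantifier-free definable without parameters in $M_{a_0\cat p'}$.
\end{proof}

To count orbits, we need one more observation. For types $p,p'$ of the same length and tuples $a,a'$ from $M$, write $(p,a)\sim_0(p',a')$ if $a\cat p=_\emptyset a'\cat p'$. Write $(p,a)\sim_{k+1}(p',a')$ if for every tuple $c$ from $M$ there is a tuple $c'$ from $M$ with $(p,ac)\sim_k(p',a'c')$, and symmetrically. Note that the length of $c$ is not bounded. When $a$ and $a'$ are empty, we write $p\sim_k p'$.

\begin{lem}\label{lemma: finite index}
For all $k$ and $n\geq 1$, the equivalence relation $\sim_k$ has finitely many classes on $S_n(M)$.
\end{lem}

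\begin{proof}
Write $M$ as an increasing union of non-empty finite sets $C_i$. Given $p\in S_n(M)$, let $d_i$ be the tuple provided by Lemma \ref{lemma: tubes} for $p$ and $C_i$. Its length depends only on $n$ (and can be taken positive), and $\sigma p=_{C_i}p$ for all $\sigma\in G_{d_i}$. Consider the set
$$\big\{\big(\tp(xd_i/\emptyset),\,(x\cat p)|_\emptyset\big):x\in C_i^r\big\}.$$
For fixed $n$, it has finitely many possible values. Passing to a subsequence, we can assume that it has a constant value $R(p)$, and that $\tp(d_i/M)$ converges to a type $\partial p$. We make these choices once for each $p$. Observe that for every $x'\in M^r$ and every $i$,
\begin{equation}\label{eq: decoding}
\big(\tp(x'd_i/\emptyset),\pi\big)\in R(p)\ \Longrightarrow\ (x'\cat p)|_\emptyset=\pi.
\end{equation}
Indeed, take $x\in C_i^r$ witnessing the left-hand side and $\sigma\in G_{d_i}$ with $\sigma x'=x$. Then $x'\cat p=_\emptyset x\cat(\sigma p)=_\emptyset x\cat p$.

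Suppose that $R(p)=R(p')$ and $(\partial p,a)\sim_0(\partial p',a')$. We claim that $(p,a)\sim_1(p',a')$. Let $(d_i')$ be the sequence chosen for $p'$. Given $c$, take $i$ so large that $ac$ lies in $C_i$, $d_i\models(\partial p)|_a$ and $d_i'\models(\partial p')|_{a'}$. Then $ad_i\equiv a'd_i'$, so there is $c'$ from $M$ with $acd_i\equiv a'c'd_i'$. By (\ref{eq: decoding}) for $p'$, any $r$-tuple $x$ of coordinates of $ac$ and the corresponding $r$-tuple $x'$ from $a'c'$ satisfy $x\cat p=_\emptyset x'\cat p'$. Also, $R(p)=R(p')$ implies $p=_\emptyset p'$. Hence, $(p,ac)\sim_0(p',a'c')$, and the claim follows by symmetry.

By induction on $k$, it follows that if $R(\partial^ip)=R(\partial^ip')$ for all $i<k$ and $(\partial^kp,a)\sim_0(\partial^kp',a')$, then $(p,a)\sim_k(p',a')$. Indeed, the claim applied to $\partial^{k-1}p$ and $\partial^{k-1}p'$ provides the response $c'$ to a given $c$, and then the induction hypothesis applies to $ac$ and $a'c'$. So the $\sim_k$-class of $p$ is determined by $R(p),\dots,R(\partial^{k-1}p)$ and $(\partial^kp)|_\emptyset$. These data range over a finite set.
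\end{proof}

\begin{thm}\label{theorem: finitely many orbits}
If $M$ is finitely homogeneous and NIP, then $\aut(M)$ has finitely many orbits on $S_n(M)$ for every $n$.
\end{thm}

\begin{proof}
By Theorem \ref{theorem: homogeneous expansions}, it is enough to show that, in each length, the types which are homogeneous over some tuple fall into finitely many orbits. By Lemma \ref{lemma: finite index}, this will follow if any two such types $p,p'$ with $p\sim_3p'$ are conjugate.

Let $p$ be homogeneous over $a_0$, and $p'$ over $a_1'$. There is $a_0'$ with $(p,a_0)\sim_2(p',a_0')$, and then $a_1$ with $(p,a)\sim_1(p',a')$, where $a:=a_0a_1$ and $a':=a_0'a_1'$. The countable structures $M_{a\cat p}$ and $M_{a'\cat p'}$ are homogeneous. Since $(p,a)\sim_1(p',a')$, they have the same finite substructures up to isomorphism. By Fra\"iss\'e's theorem, they are isomorphic. An isomorphism between them is an element of $G$ mapping $p$ to $p'$.
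\end{proof}

\begin{cor}\label{corollary: small}
Let $N$ be a structure interpretable in a finitely homogeneous NIP structure $M$. Then $\aut(N)$ acts oligomorphically on each $S_n(N)$ and on each $S_\Delta(N)$. In particular, these actions are small Polish structures. Each of these flows has finitely many subflows, and every subflow with a dense orbit has a comeager orbit.
\end{cor}

\begin{proof}
Let $a$ be the parameters of the interpretation. Applying Theorem \ref{theorem: finitely many orbits} to types of the form $a\cat p$, we see that $G_a$ has finitely many orbits on each $S_m(M)$. The group $G_a$ acts on $N$ by automorphisms. Each power of $S_n(N)$ or $S_\Delta(N)$ is an equivariant image of a $G_a$-invariant subset of some $S_m(M)$. This gives oligomorphicity, and so there are finitely many subflows. By the Baire category theorem, each subflow has a relatively non-meager orbit. If the subflow has a dense orbit, then the non-meager orbit is comeager by the topological zero-one law.
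\end{proof}

\section{A counterexample in an infinite language}\label{section: counterexample}

As noted in \cite{Kr2}, the random graph shows that NIP is needed in Corollary \ref{corollary: small}. Here, we show that the finiteness of the language is needed as well. The example is an ordered ultrametric space whose set of distances is again an ordered ultrametric space, and so on. Such an iteration is familiar from the stepping-up construction in partition calculus \cite{ErHaRa}, and related $\omega$-categorical, weakly o-minimal structures are studied in \cite{HMMNT}. Our point is the behavior of cuts, where by a {\em cut} we mean an arbitrary initial segment.

\begin{thm}\label{theorem: counterexample}
There is a countable, $\omega$-categorical structure $N=(N,<,\dots)$ in a countable language, whose theory is weakly o-minimal and NIP, such that:\\
i) $\aut(N)$ has $2^{\aleph_0}$ orbits on $S_\Delta(N)$ for $\Delta=\{y<x\}$,\\
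ii) the expansion of $N$ by a predicate for a certain cut is not $\omega$-categorical.
\end{thm}

Such an $N$ is saturated and its theory is small. So (i) refutes both parts of \cite[Conjecture 6.4]{Kr2}.

We start with the construction. For distinct finitely supported functions $f,g\colon\Q\to\Q$, let $\delta(f,g)$ be the largest point at which they differ, and order such functions by their values at this point. This gives a countable, dense linear order without endpoints, which we identify with $\Q$. Thus, we can take disjoint copies $L_0,L_1,\dots$ of $(\Q,<)$ and define a symmetric {\em distance} $\delta(x,y)\in L_{n+1}$ for distinct $x,y\in L_n$, so that the following conditions hold.
\begin{enumerate}
\item[(T1)] If $x<y<z$, then $\delta(x,z)=\max(\delta(x,y),\delta(y,z))$.
\item[(T2)] For $a\in L_n$ and $\gamma\in L_{n+1}$, the open balls of radius $\gamma$ contained in the closed ball of radius $\gamma$ about $a$ form a dense linear order without endpoints.
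\end{enumerate}
By (T1), $\delta$ satisfies the ultrametric inequality and balls are convex. We call the resulting many-sorted structure the {\em tower}, and $\Gamma$ denotes its automorphism group. A {\em subtower} is a subset $A=\bigcup_nA_n$, with $A_n\subseteq L_n$, which is closed under $\delta$. By (T1), $k\geq 1$ points of $L_n$ have at most $k-1$ distances. So the subtower $\langle X\rangle$ generated by a finite set $X$ is finite.

Let $A$ be a finite subtower with $A_n\neq\emptyset$, and let $x\in L_n\setminus A_n$. Choose $a\in A_n$ nearest to $x$, and put $\gamma:=\delta(x,a)$. Then
\begin{equation}\label{eq: nearest}
\delta(x,a')=\max(\gamma,\delta(a,a'))\quad\mbox{for all } a'\in A_n\setminus\{a\}.
\end{equation}
So $\langle Ax\rangle=\langle A\gamma\rangle\cup\{x\}$, and $\langle A\gamma\rangle$ has no new elements in $L_0,\dots,L_n$.

\begin{lem}\label{lemma: tower}
Let $A$ be a finite subtower.\\
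i) Every isomorphism $f$ from $A$ onto a subtower extends to an element of $\Gamma$.\\
ii) The orbits of $\Gamma_A$ on each $L_n$ are convex.
\end{lem}

\begin{proof}
In both parts we use downward induction on $n$, which is possible as $A_n=\emptyset$ for large $n$.\\[1mm]
i) By back-and-forth, it is enough to extend $f$ to $\langle Ax\rangle$ for $x\in L_n\setminus A_n$. If $A_n=\emptyset$, we can send $x$ anywhere in $L_n$. Otherwise, take $a$ and $\gamma$ as above, and extend $f$ to $\langle A\gamma\rangle$ by induction. The point $x$ lies in the closed ball of radius $\gamma$ about $a$, in an open ball of radius $\gamma$ which misses $A_n$. By (T2), there is $x'$ related in the same way to $f(\gamma)$, $f(a)$ and $f[A_n]$, and lying in the gap of $f[A_n]$ which corresponds to the gap of $x$. By (\ref{eq: nearest}), we can send $x$ to $x'$.\\[1mm]
ii) If $A_n=\emptyset$, there is only one orbit, by (i). Otherwise, let $x<y<x'$, where $x$ and $x'$ are in the same orbit. Then $x$ and $x'$ lie in the same gap of $A_n$, and one endpoint $a$ of this gap is a nearest point of $A_n$ to both. By symmetry, assume $a<x$. For $a'\in A_n$ with $a'>x'$, we have
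$$\delta(y,a')\geq\delta(x',a')\geq\delta(a,x')\geq\delta(a,y),$$
so $a$ is also nearest to $y$. Since $\delta(a,x)\leq\delta(a,y)\leq\delta(a,x')$, the induction hypothesis gives $g\in\Gamma_A$ with $\delta(a,gx)=\delta(a,y)=:\gamma$. By (\ref{eq: nearest}), the identity on $\langle A\gamma\rangle$ together with $gx\mapsto y$ is an isomorphism of subtowers. So $y$ is in the orbit of $x$, by (i).
\end{proof}

For $a\in L_n$ and a cut $X$ of $L_{n+1}$, consider the convex set
$$B(a,X):=\{a\}\cup\{x\in L_n\setminus\{a\}:\delta(a,x)\in X\}.$$
Any of its points can serve as the center $a$. Its two {\em edges} are the cut $E^-(a,X)$ of all points below $B(a,X)$ and the cut $E^+(a,X):=E^-(a,X)\cup B(a,X)$.

\begin{lem}\label{lemma: edges}
If $E^\varepsilon(a,X)=E^{\varepsilon'}(a',X')$, then $\varepsilon=\varepsilon'$, $X=X'$ and $B(a,X)=B(a',X')$.
\end{lem}

\begin{proof}
Put $B:=B(a,X)$ and $B':=B(a',X')$. If these sets are disjoint, then they lie in different open balls of radius $\delta(a,a')$. By (T2), some point lies strictly between them, so they have no common edge. Hence, they intersect, and we can assume that $a=a'$ and $X\subseteq X'$. If there is $\gamma\in X'\setminus X$, then (T2) gives points of $B'\setminus B$ on both sides of $B$, and again there is no common edge. So $X=X'$ and $B=B'$. Since $B\neq\emptyset$, we get $\varepsilon=\varepsilon'$.
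\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: counterexample}]
Let $N$ be $(L_0,<)$ expanded by a predicate for each orbit of $\Gamma$ on each $L_0^k$. A $k$-tuple from $L_0$ generates a subtower with at most $k^2$ elements, contained in the first $k$ sorts. By Lemma \ref{lemma: tower}(i), there are finitely many orbits on $L_0^k$, so $N$ is $\omega$-categorical. By (T2), every element of the tower is obtained from elements of $L_0$ by iterating $\delta$. Comparisons between such iterated distances are $\Gamma$-invariant relations on $L_0$. So every automorphism of $N$ extends uniquely to the tower, and we can identify $\aut(N)$ with $\Gamma$.

By Lemma \ref{lemma: tower}(ii) and $\omega$-categoricity, for each formula $\varphi(x,\bar y)$ with $|x|=1$ there is $k$ such that all its instances define unions of at most $k$ convex sets. Thus, $\Th(N)$ is weakly o-minimal. Such a family cannot shatter $2k+1$ points, and it is enough to check NIP for formulas with $|x|=1$, so $\Th(N)$ has NIP.\\[1mm]
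i) Fix $a_n\in L_n$ for all $n$. The cuts of $L_n$ form a compact subspace of $2^{L_n}$, and the maps $X\mapsto E^\pm(a_n,X)$ are continuous. So, by compactness, for every $\varepsilon\in\{-,+\}^\omega$ there are cuts $X_n^\varepsilon$ of $L_n$ such that
$$X_n^\varepsilon=E^{\varepsilon_n}(a_n,X_{n+1}^\varepsilon)\quad\mbox{for all } n.$$
Suppose $g\in\Gamma$ and $gX_n^\varepsilon=X_n^{\varepsilon'}$. By Lemma \ref{lemma: edges}, $\varepsilon_n=\varepsilon'_n$ and $gX_{n+1}^\varepsilon=X_{n+1}^{\varepsilon'}$. By induction, the cuts $X_0^\varepsilon$ lie in pairwise different orbits. Since $S_\Delta(N)$ is equivariantly identified with the set of cuts of $L_0$, we get (i).\\[1mm]
ii) Let $X_n:=X_n^\varepsilon$ for the constant sequence $\varepsilon=(-,-,\dots)$. Put $B_n:=B(a_n,X_{n+1})$, and let $H\leq\Gamma$ be the stabilizer of $X_0$. By Lemma \ref{lemma: edges} and induction, $H$ preserves all $X_n$ and $B_n$. For $x\in L_n\setminus B_n$, put $\pi(x):=\delta(x,a_n)$. This is the distance from $x$ to every point of $B_n$, so the partial map $\pi$ commutes with $H$.

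Given $k$, put $x_k:=a_k$. For $n=k-1,\dots,0$, use (T2) to choose $x_n>a_n$ with $\delta(x_n,a_n)=x_{n+1}$. We have $x_{n+1}\geq a_{n+1}\notin X_{n+1}$, so $x_n\notin B_n$ for $n<k$, whereas $x_k\in B_k$. Thus, $\pi$ can be applied to $x_0$ exactly $k$ times. Therefore, $H=\aut(N,X_0)$ has infinitely many orbits on $L_0$.
\end{proof}

Simon remarks after \cite[Conjecture 8.1]{Si4} that his conjecture could also be stated for $\omega$-categorical structures of finite dp-rank, or for those with polynomially many types over finite sets. Weakly o-minimal theories are dp-minimal \cite{DoGoLi}, so Theorem \ref{theorem: counterexample} refutes the first variant. Our arguments do not decide the second one.

\begin{ques}
Let $N$ be a countable, $\omega$-categorical structure in which the number of $1$-types over a finite set $A$ is bounded by a polynomial in $|A|$. Does $\aut(N)$ have finitely many orbits on each $S_n(N)$?
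\end{ques}

\begin{thebibliography}{99}

\bibitem{ChKa} A. Chernikov, I. Kaplan, \emph{Forking and dividing in NTP$_2$ theories}, J. Symbolic Logic 77 (2012), 1--20.

\bibitem{ChSi1} A. Chernikov, P. Simon, \emph{Externally definable sets and dependent pairs}, Israel J. Math. 194 (2013), 409--425.

\bibitem{ChSi2} A. Chernikov, P. Simon, \emph{Externally definable sets and dependent pairs II}, Trans. Amer. Math. Soc. 367 (2015), 5217--5235.

\bibitem{DoGoLi} A. Dolich, J. Goodrick, D. Lippel, \emph{Dp-minimality: basic facts and examples}, Notre Dame J. Form. Log. 52 (2011), 267--288.

\bibitem{ErHaRa} P. Erd\H{o}s, A. Hajnal, R. Rado, \emph{Partition relations for cardinal numbers}, Acta Math. Acad. Sci. Hungar. 16 (1965), 93--196.

\bibitem{HMMNT} B. Herwig, H. D. Macpherson, G. Martin, A. Nurtazin, J. K. Truss, \emph{On $\aleph_0$-categorical weakly o-minimal structures}, Ann. Pure Appl. Logic 101 (2000), 65--93.

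\bibitem{Kr1} K. Krupi\'nski, \emph{Some model theory of Polish structures}, Trans. Amer. Math. Soc. 362 (2010), 3499--3533.

\bibitem{Kr2} K. Krupi\'nski, \emph{Definable topological dynamics}, J. Symbolic Logic 82 (2017), 1080--1105; arXiv:1602.05393.

\bibitem{OnSi} A. Onshuus, P. Simon, \emph{Dependent finitely homogeneous rosy structures}, arXiv:2107.02727.

\bibitem{Sh1} S. Shelah, \emph{Dependent first order theories, continued}, Israel J. Math. 173 (2009), 1--60.

\bibitem{Sh2} S. Shelah, \emph{Dependent dreams: recounting types}, preprint Sh:950.

\bibitem{Si1} P. Simon, \emph{Distal and non-distal NIP theories}, Ann. Pure Appl. Logic 164 (2013), 294--318; arXiv:1103.2239.

\bibitem{Si2} P. Simon, \emph{A guide to NIP theories}, Lecture Notes in Logic 44, Cambridge University Press, 2015.

\bibitem{Si3} P. Simon, \emph{Type decomposition in NIP theories}, J. Eur. Math. Soc. 22 (2020), 455--476; arXiv:1604.03841.

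\bibitem{Si4} P. Simon, \emph{NIP $\omega$-categorical structures: the rank 1 case}, Proc. London Math. Soc. 125 (2022), 1253--1331; arXiv:1807.07102.

\end{thebibliography}
\end{document}
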